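\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\Leb}{Leb}

\title[Control of martingales for arbitrary radial costs]{Optimal control of martingales for arbitrary radially symmetric costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

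\begin{abstract}
We minimise a radially symmetric running cost, up to the exit time from a ball, over continuous martingales with unit quadratic variation. Cox and Robinson solved this problem for costs that are continuous and piecewise monotone away from the origin. We solve it for every Borel cost, and we allow radial and tangential motion to be charged at different rates. The weak value function is the integral of an explicit one-dimensional infimum. The strong value function can be strictly larger: it is given by the same formula, with the infimum taken modulo countable sets. In each formulation we find a necessary and sufficient condition for an optimal control to exist. We deduce that smooth fit holds for all continuous costs, that strong optimisers can fail to exist for polynomial costs, and that the sticky switching strategy of Cox and Robinson is not a strong solution, as they conjectured.
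\end{abstract}

\maketitle

\section{Introduction}

This paper gives a solution, with no regularity assumption on the cost, of the radially symmetric control problem introduced by Cox and Robinson in \cite{CR1}. We find that switching between radial and tangential motion always suffices to approach the value. On the other hand, the weak and strong formulations of the problem are not equivalent in general. A weak control can make use of a low cost on a single sphere, whereas a strong control can make use of a Borel family of spheres exactly when that family is uncountable. This is the only difference between the two formulations, and it determines both the strong value function and the cases in which the strong value is attained.

\subsection{Problem statement}

Let $d\ge2$ and $D=B_R(0)\subset\RR^d$. For a continuous martingale $X$ with $X_0=x\in D$ and $\mathrm d\langle X\rangle_t=\mathrm dt$, write $\tau$ for the exit time from $D$ and $a_t\in[0,1]$ for the proportion of the quadratic variation that lies in the radial direction. Given Borel functions $f_0,f_1$, we seek
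\begin{equation}\label{eq:problem}
\inf\EE\left[\int_0^\tau\big\{(1-a_t)f_0(|X_t|)+a_tf_1(|X_t|)\big\}\D t\right].
\end{equation}
The infimum over martingales in arbitrary filtrations is the weak value $v^W(x)$, and the infimum over martingales in the filtration of a given Brownian motion is the strong value $v^S(x)$. The problem of \cite{CR1} is the case $f_0=f_1=f$. The general case is the cost that is derived from martingale optimal transport in \cite[Section 1.3]{CR1}, with $f_0=\tilde h$ and $f_1(r)=\tilde h(r)+r^2\tilde g(r)$ in the notation used there.

\subsection{Related literature}

In \cite{CR1}, the cost $f$ is continuous away from the origin, monotone near the origin, and has a one-sided derivative with finitely many changes of sign. The value function is built recursively from finitely many switching points and is verified by means of viscosity solutions. The main theorem shows that $v^S=v^W$, except at the origin in one growth regime in dimension two, and this last case is settled in \cite{CR2}. To our knowledge, these are the most general results on the problem. In \cite{CR1}, the authors suggest that oscillating costs and the case $f_0\ne f_1$ should also be tractable, ask why smooth fit holds, and conjecture that their optimal process is sticky and is not a strong solution. We address each of these points. The general theorem of El Karoui and Tan \cite{ET} on equality of weak and strong values requires semicontinuity of the cost, and Example \ref{ex:gap} shows that such a hypothesis cannot simply be dropped.

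Tangential motion appears in the work of Fernholz, Karatzas and Ruf \cite{FKR} and of Larsson and Ruf \cite{LR}. For $f_0=f_1$, the Hamilton-Jacobi-Bellman operator is a truncated Laplacian, and radial solutions of equations involving this operator are studied in \cite{AJ,BDL}. We do not use the equation. We work instead with occupation measures, in the spirit of the linear programming approach to stochastic control \cite{St}.

The equations for sticky Brownian motion have no strong solution \cite{Ba,EP}, and Warren \cite{Wa} showed that sticky Brownian motion cannot be realised in a Brownian filtration. He used Tsirelson's method of correlated copies \cite{Ts}; see also \cite{BEKSY,EY}. We use the same method in Proposition \ref{prop:nostick}, where the volatility is arbitrary. In the opposite direction, Section \ref{sec:switching} constructs strong solutions that are sticky on a Cantor set. There we follow the scheme of Yamada and Watanabe \cite{YW}, in the forms given by Le Gall \cite{LG} and by Gy\"ongy and Krylov \cite{GK}. The choice of equation and the estimate on the local time are particular to our setting.

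\subsection{Optimal behaviour}

For $0\le s\le r<R$, set
\begin{equation}\label{eq:c}
c(s,r):=sf_0(s)+\int_s^rf_1(u)\D u .
\end{equation}
Our main result, Theorem \ref{thm:value}, states that, for arbitrary Borel costs,
\begin{equation}\label{eq:intro}
\begin{split}
v^W(x)&=2\int_{|x|}^R\ \inf_{0\le s\le r}c(s,r)\D r,\\
v^S(x)&=2\int_{|x|}^R\ \sup_{\substack{N\subset(0,r)\\ N\text{ countable}}}\ \inf_{s\in[0,r]\setminus N}c(s,r)\D r,
\end{split}
\end{equation}
whenever the left-hand side is not $+\infty$. It also identifies when the value is $+\infty$. A minimiser $s$ can be read as an instruction: when the largest radius reached so far is $r$, move radially outside the sphere of radius $s$ and tangentially on that sphere. Theorem \ref{thm:existence} shows, for costs with integrable negative part, that a weak optimiser exists if and only if the first infimum is attained for almost every $r$. A strong optimiser exists if and only if, for almost every $r$, the second integrand is attained at $s=0$, at $s=r$, or at uncountably many $s$.

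\subsection{Behaviour on spheres}

The formula for $v^W$ rests on a short computation with occupation measures. The formula for $v^S$ requires two further facts. First, a strong control spends no time on any given sphere. Second, inside any uncountable Borel set of radii, however thin, there is a Cantor set on which a strong control can carry out the tangential motion needed to reflect the radius outwards. To obtain this control, we place reflecting barriers at countably many points of the Cantor set, and we remove them during short deterministic windows of time.

\subsection{Outline of the paper}

Section \ref{sec:formulation} defines the two control problems. In Section \ref{sec:occupation}, we describe the occupation times of a controlled martingale by a single monotone function, and we show that strong controls do not stick to spheres. In Section \ref{sec:switching}, we construct weak and strong switching strategies. The main theorems are stated and proved in Section \ref{sec:solution}. In Section \ref{sec:regular}, we specialise to regular costs and compare with \cite{CR1}.

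\section{Problem formulation}\label{sec:formulation}

Let $U:=\{\sigma\in\RR^{d\times d}:\trace(\sigma\sigma^\top)=1\}$, and let $f_0,f_1:[0,R)\to[-\infty,\infty]$ be Borel. All filtrations satisfy the usual conditions. We use the conventions $0\cdot\infty=0$ and $\infty-\infty=+\infty$.

\subsection{Strong formulation}

Let $B$ be a $d$-dimensional Brownian motion. A \emph{strong control}, or \emph{$S$-control}, is a $U$-valued process $\sigma$ that is progressively measurable for the augmented natural filtration of $B$. For $x\in D$, define
\[
X_t:=x+\int_0^t\sigma_u\D B_u,\qquad \tau:=\inf\{t:|X_t|=R\},\qquad a_t:=\frac{|\sigma_t^\top X_t|^2}{|X_t|^2},
\]
with $a_t:=1$ when $X_t=0$. The motion is \emph{radial} when $a_t=1$ and \emph{tangential} when $a_t=0$. We call $\sigma$ a \emph{switching control} if $a$ takes only these two values. By It\^o's formula,
\begin{equation}\label{eq:square}
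\mathrm d|X_t|^2=\mathrm dt+2X_t^\top\sigma_t\D B_t,
\end{equation}
and so $\EE[\tau]=R^2-|x|^2$.

Let $J_+(\sigma)$ and $J_-(\sigma)$ be the expectation in \eqref{eq:problem} computed with $(f_0^+,f_1^+)$ and with $(f_0^-,f_1^-)$, respectively, and let $J:=J_+-J_-$. In the same way, \eqref{eq:c} is understood as $c=c_+-c_-$. The \emph{strong value} $v^S(x)$ is the infimum of $J(\sigma)$ over strong controls.

\subsection{Weak formulation}

A \emph{weak control}, or \emph{$W$-control}, consists of a filtered probability space carrying a $d$-dimensional Brownian motion $B$ and a progressively measurable $U$-valued process $\sigma$. We define $X,\tau,a$ and $J$ as above, and the \emph{weak value} $v^W(x)$ is the infimum of $J(\sigma)$ over weak controls. This is equivalent to the formulation by a martingale problem that is used in \cite{CR1}; see \cite[Section 1.2]{ET}. Clearly $v^W\le v^S$. The symbol $\bullet$ will stand for either $W$ or $S$.

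We use the basic theory of local times from \cite[Chapter VI]{RY}. Local times $L^y(N)$ of a continuous semimartingale $N$ are taken c\`adl\`ag in $y$. Recall that $\mathrm d\langle N\rangle$ does not charge the times at which $N$ lies in a given Lebesgue null set, and that
\begin{equation}\label{eq:tanaka}
N\ge0\quad\Longrightarrow\quad\int_0^\cdot\ind{N_t=0}\D N_t=\tfrac12L^0(N)\ \text{ is nondecreasing.}
\end{equation}

\section{Occupation times}\label{sec:occupation}

\subsection{Weak controls}

The cost of a control depends only on the finite measures
\[
\mu_0(A):=\EE\int_0^\tau(1-a_t)\one_A(|X_t|)\D t,\qquad \mu_1(A):=\EE\int_0^\tau a_t\one_A(|X_t|)\D t
\]
on $[0,R)$. We show that both are determined by one monotone function, which we call the \emph{profile} of the control.

\begin{prop}\label{prop:profile}
For every weak control started from $x$, there is a nondecreasing function $\gamma$ on $(|x|,R)$, with $0\le\gamma(r)\le r$, such that, for Borel sets $A\subset[0,R)$,
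\begin{equation}\label{eq:mu}
\mu_0(A)=2\int_{|x|}^R\gamma(r)\one_A(\gamma(r))\D r,\qquad \mu_1(A)=2\int_{|x|}^R\Leb\big(A\cap[\gamma(r),r]\big)\D r .
\end{equation}
Consequently,
\begin{equation}\label{eq:cost}
J_\pm(\sigma)=2\int_{|x|}^Rc_\pm(\gamma(r),r)\D r .
\end{equation}
Moreover, if $u\in(0,R)$ and $|X|$ does not return below $u$ between its first visit to $[u,R]$ and $\tau$, then $\gamma(r)\ge u$ for all $r>u\vee|x|$.
\end{prop}

\begin{proof}
Note that $\mu_0(\{0\})=0$, and define $\nu(\mathrm dr):=\mu_0(\mathrm dr)/(2r)$ on $(0,R)$. For continuous $g\ge0$, let $\phi(r):=\int_0^r(r-u)g(u)\D u$. The function $y\mapsto\phi(|y|)$ is $C^2$, with Hessian $g(0)I$ at the origin. It\^o's formula gives $\phi(R)-\phi(|x|)=\int\phi'\D\nu+\frac12\int\phi''\D\mu_1$; that is,
\[
\int_0^R(R-u\vee|x|)g(u)\D u=\int_0^R\nu((u,R))g(u)\D u+\frac12\int g\D\mu_1 .
\]
Since $g$ is arbitrary,
\begin{equation}\label{eq:density}
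\mu_1(\mathrm du)=2\big[R-u\vee|x|-\nu((u,R))\big]\D u .
\end{equation}
The bracket is right-continuous in $u$, and so it is nonnegative for every $u\in[0,R)$.

Define $\gamma(r):=\min\{u\ge0:\nu((u,R))\le R-r\}$. Then $\gamma$ is nondecreasing, $\gamma(r)\le r$, and $\gamma(r)>u$ if and only if $r>R-\nu((u,R))$. Hence $\Leb\{\gamma>u\}=\nu((u,R))$ for all $u\ge0$, which is the first identity in \eqref{eq:mu}. It also follows that the bracket in \eqref{eq:density} equals $\Leb\{r\in(|x|,R):\gamma(r)\le u<r\}$, which gives the second identity.

For the last claim, apply It\^o's formula to $|X|$ between the two times in the statement. Its drift is $(1-a_t)/(2|X_t|)$, so $R-u\vee|x|\le\nu([u,R))=\Leb\{\gamma\ge u\}$. The claim follows because $\gamma$ is monotone.
\end{proof}

\subsection{Strong controls}

By \eqref{eq:mu}, the expected time spent on the sphere of radius $u>0$ is $2u\Leb\{\gamma=u\}$. We now show that this vanishes for strong controls. Steps 1 and 2 below prove a version, with drift, of a lemma of Tsirelson \cite{Ts,EY}.

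\begin{prop}\label{prop:nostick}
Let $H$ be a bounded $\RR^d$-valued process that is progressively measurable for the filtration of $B$, and let $Z_t=z_0+t+\int_0^tH_u^\top\D B_u$. Then, for every $z\in\RR$, we have $\int_0^\infty\ind{Z_t=z}\D t=0$ almost surely.
\end{prop}

\begin{proof}
We may take $z=0$. Fix a horizon $t_*$ and $\varrho\in(0,1)$. Let $\tilde B$ be an independent copy of $B$, and let $Z'$ be the same functional of $B':=\varrho B+\sqrt{1-\varrho^2}\tilde B$ as $Z$ is of $B$. We work on $[0,t_*]$ in the filtration of $(B,\tilde B)$. Set
\[
Y:=Z^+,\qquad Y':=(Z')^+,\qquad \Sigma:=Y+Y',\qquad V:=\ind{\Sigma>0}YY'/\Sigma .
\]
The semimartingales $Y$ and $Y'$ have square-integrable martingale parts and drifts of integrable variation. The densities of their brackets satisfy $|\mathrm d\langle Y,Y'\rangle|\le\varrho\,(\mathrm d\langle Y\rangle\D\langle Y'\rangle)^{1/2}$.

\step{Step 1: an integrability estimate.} The function $\Phi(y,y')=yy'/(y+y')$ has gradient $(y'^2,y^2)/(y+y')^2$. In It\^o's formula for $\Phi(Y+\varepsilon,Y'+\varepsilon)$, the second order term is $-A^\varepsilon$, where
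\begin{align*}
\mathrm dA^\varepsilon&=\frac{(Y'+\varepsilon)^2\D\langle Y\rangle-2(Y+\varepsilon)(Y'+\varepsilon)\D\langle Y,Y'\rangle+(Y+\varepsilon)^2\D\langle Y'\rangle}{(\Sigma+2\varepsilon)^3}\\
&\ge(1-\varrho)\,\frac{Y'^2\D\langle Y\rangle+Y^2\D\langle Y'\rangle}{(\Sigma+2\varepsilon)^3}.
\end{align*}
The gradient is bounded and converges pointwise as $\varepsilon\downarrow0$. Hence all other terms in the formula converge, uniformly in time, in $L^1$, and therefore so does $A^\varepsilon$. It follows that $V$ is a semimartingale with square-integrable martingale part and drift of integrable variation, and that
\[
\mathrm d\langle V\rangle\le2\Sigma^{-2}\big(Y'^2\D\langle Y\rangle+Y^2\D\langle Y'\rangle\big)\quad\text{on }\{\Sigma>0\}.
\]
By Fatou's lemma,
\begin{equation}\label{eq:integrable}
\EE\int_0^{t_*}\ind{\Sigma>0}\Sigma^{-1}\D\langle V\rangle<\infty .
\end{equation}

\step{Step 2: the process $\int\ind{\Sigma=0}\D V$ vanishes.} Let $\chi(y):=((1-y/\varepsilon)^+)^3$. Since $\chi''\ge0$ and $0\le V\chi(\Sigma)\le\varepsilon$, the product rule gives
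\[
\EE\int_0^{t_*}\chi(\Sigma)\D V\le\varepsilon-\EE\int_0^{t_*}V\chi'(\Sigma)\D\Sigma-\EE\int_0^{t_*}\chi'(\Sigma)\D\langle V,\Sigma\rangle .
\]
We have $|V\chi'(\Sigma)|\le3\cdot\ind{0<\Sigma<\varepsilon}$, so the first expectation on the right tends to $0$ with $\varepsilon$. By the Kunita--Watanabe inequality, the second is bounded in modulus by
\[
3\left(\EE\int_0^{t_*}\ind{0<\Sigma<\varepsilon}\Sigma^{-1}\D\langle V\rangle\right)^{1/2}\left(\frac1\varepsilon\,\EE\int_0^{t_*}\ind{0<\Sigma<\varepsilon}\D\langle\Sigma\rangle\right)^{1/2}.
\]
The first factor tends to $0$ by \eqref{eq:integrable}. The second stays bounded, by the occupation times formula and the bound $\sup_y\EE[L^y_{t_*}(\Sigma)]<\infty$ from Tanaka's formula. Hence $\EE\int_0^{t_*}\ind{\Sigma=0}\D V\le0$. This integral is nondecreasing by \eqref{eq:tanaka}, and so it is identically zero.

\step{Step 3: conclusion.} We have $Z\le Y=(Y-Y')^++Y\wedge Y'\le(Z-Z')^++2V$. Thus $(Z-Z')^++2V-Z$ is nonnegative, and it vanishes on $\mathcal C:=\{Z=Z'=0\}$. We integrate $\one_{\mathcal C}$ against this process. Using \eqref{eq:tanaka}, Step 2 and $\one_{\mathcal C}\D Z=\one_{\mathcal C}\D t$, we find $\int_0^{t_*}\one_{\mathcal C}\D t\le\frac12L^0_{t_*}(Z-Z')$. Since $Z-Z'$ is a martingale started from zero,
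\[
\int_0^{t_*}\PP(Z_t=Z'_t=0)\D t\le\EE\big[(Z_{t_*}-Z'_{t_*})^+\big].
\]
Now let $\varrho\uparrow1$. For every integrable functional $\Psi$, we have $\Psi(B')\to\Psi(B)$ in $L^1$. Indeed, this holds for bounded continuous $\Psi$, and it extends by density because $B'$ has the same law as $B$. We conclude that $\int_0^{t_*}\PP(Z_t=0)\D t=0$.
\end{proof}

\begin{cor}\label{cor:nostick}
The profile of a strong control satisfies $\Leb\{\gamma\in N\}=0$ for every countable set $N\subset(0,R)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:nostick} with $H_t=2\sigma_t^\top X_t\ind{t\le\tau}$, and use \eqref{eq:square} and \eqref{eq:mu}.
\end{proof}

\section{Switching strategies}\label{sec:switching}

In this section we construct controls whose profiles take values in prescribed sets. Call $b\in E\subset\RR$ a \emph{right condensation point} of $E$ if $E\cap(b,b+\varepsilon)$ is uncountable for all $\varepsilon>0$. All but countably many points of any set $E$ have this property.

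\begin{defn}
Let $E\subset[0,R)$. Every point of $E$ is a \emph{$W$-base} of $E$. A point $b\in E$ is an \emph{$S$-base} of $E$ if $b=0$ or $b$ is a right condensation point of $E$.
\end{defn}

\begin{prop}\label{prop:realise}
Let $\bullet\in\{W,S\}$ and $x\in D$. Take a countable family of disjoint open intervals $(b,b^+)\subset(0,R)$, which we call \emph{gaps}. For each gap, let $E_b$ be a Borel set of which $b$ is a $\bullet$-base. Then there is a switching $\bullet$-control whose profile satisfies, for almost every $r\in(|x|,R)$,
\[
\gamma(r)\in E_b\quad\text{if } r\text{ lies in the gap }(b,b^+),\qquad \gamma(r)=r\quad\text{if $r$ lies in no gap}.
\]
\end{prop}

We first construct the squared radius. Until Section \ref{sec:lift}, we suppose that no gap has left endpoint $0$, and we replace every radius by its square without changing the notation. Let $K$ be the complement in $[0,\infty)$ of the union of the gaps. Then $K$ is closed and contains $\{0\}\cup[R^2,\infty)$.

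\subsection{Switching sets}

In the weak case, set $\Gamma:=K$, and ignore all references to words below.

In the strong case, we place a Cantor set in each $[b,b^+)$. Every uncountable Borel set contains an uncountable compact set \cite[Theorem 13.6]{Ke}. Take such a subset of $E_b\cap(b,b+1/n)$ for each $n$, and let $P$ be the union of these sets and $\{b\}$. Then $P\subset E_b$ is compact. The set $P^*$ of its right condensation points contains $b$, and each point of $P^*$ is a limit of larger points of $P^*$.

For each finite binary word $w$, of length $|w|$, we define an interval $I_w=[b_w,b_w+\eta_w]$ with $b_w\in P^*$, and a set of times $T_w\ni0$ that is a locally finite union of closed intervals. We write $N_w$ for the number of components of $T_w\cap[0,|w|]$. Begin with
\[
b_\varnothing:=b,\qquad\eta_\varnothing:=\min\{1,(b^+-b)/2\},\qquad T_\varnothing:=[0,\infty).
\]
Given $I_w$ and $T_w$, choose $\delta_w>0$ such that
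\begin{equation}\label{eq:delta}
b_w+\delta_w\in P^*,\qquad 8\delta_w\le\eta_w,\qquad N_w\delta_w\le4^{-|w|}.
\end{equation}
Set $h_w:=\delta_w/32$ and $l_w:=(\delta_w/(64R))^2$, so that $l_w<h_w$. The \emph{windows of $w$} are the open intervals $(jh_w,jh_w+l_w)$, for $j=0,1,2,\dots$. Let $T_{w0}:=T_w$, let $T_{w1}$ be $T_w$ with the windows of $w$ removed, and define
\begin{equation}\label{eq:eta}
b_{w0}:=b_w,\qquad b_{w1}:=b_w+\delta_w,\qquad \eta_{wi}:=\frac{4^{-|w|}\delta_w}{64N_{wi}},\quad i=0,1 .
\end{equation}

The intervals $I_{w0}$ and $I_{w1}$ are disjoint and contained in $I_w$. Thus $C:=\bigcap_n\bigcup_{|w|=n}I_w$ is a Cantor set of Lebesgue measure zero, with $b\in C\subset P\cap[b,b^+)$. Write $C_w:=C\cap I_w$. Each gap has its own tree of words, and we let $\Gamma$ be the union of $K$ and the Cantor sets of all the gaps. The set $\Gamma$ is closed. If $T_w\ne[0,\infty)$, then $w$ contains the letter $1$, and so $C_w$ is relatively open in $\Gamma$.

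\subsection{Construction of the radius}

The points of $K$ will be permanent barriers to inward motion, while $b_w$ will be a barrier during $T_w$.

\begin{defn}\label{def:solution}
Let $\beta$ be a one-dimensional Brownian motion on a filtered probability space. A continuous adapted process $Z\ge0$ with $Z_0=|x|^2$ is a \emph{solution} if, almost surely,
\begin{enumerate}
\item[(Z1)] $\mathrm dZ_t=\mathrm dt+2\sqrt{Z_t}\,\ind{Z_t\notin\Gamma}\D\beta_t$;
\item[(Z2)] for $s<t$, the inequality $Z_s>z$ implies $Z_t\ge z$, whenever $z\in K$, and also whenever $z=b_w$ and $[s,t]\subset T_w$;
\item[(Z3)] the set $\{t\notin T_w:Z_t\in C_w\}$ is Lebesgue null, for every $w$.
\end{enumerate}
\end{defn}

For a solution, $M_t:=Z_t-Z_0-t$ is a martingale with $\mathrm d\langle M\rangle_t\le4R^2\D t$. We record two consequences of this fact alone. Let $\zeta$ be a bounded stopping time.

First, optional stopping at $\inf\{t>\zeta:Z_t>Z_\zeta\}\wedge(\zeta+1)$ shows that $Z$ exceeds $Z_\zeta$ at times arbitrarily close to $\zeta$. Hence, when $s$ is a stopping time and $z$ is fixed, the conclusion of (Z2) already holds almost surely on $\{Z_s\ge z\}$. We use this without further comment.

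Second, if $\zeta'$ is a stopping time with $\zeta\le\zeta'\le\zeta+h$, and $Z\ge z$ on $[\zeta,\zeta']$, then the maximal inequality gives
\begin{equation}\label{eq:max}
\PP\Big(\max_{[\zeta,\zeta']}Z\ge z+\lambda\,\Big|\,\F_\zeta\Big)\le\frac{Z_\zeta-z+h}{\lambda},\qquad\lambda>0 .
\end{equation}

We obtain solutions by approximation. Enumerate the words of all the trees. Let $K^n_t$ consist of $K$ and the points $b_w$ for which $w$ is among the first $n$ words and $t\in T_w$. Define
\[
g_n(t,z):=2\sqrt{z^+}\,\min\{1,\,n\operatorname{dist}(z,K_t^n)\}.
\]
As $\{0\}\cup[R^2,\infty)\subset K$, this function is bounded by $2R$ and is Lipschitz in $z$, uniformly in $t$. Let $Z^n$ be the strong solution of $\mathrm dZ^n_t=\mathrm dt+g_n(t,Z_t^n)\D\beta_t$ with $Z_0^n=|x|^2$.

\begin{lemma}\label{lem:existence}
The laws of $(Z^n,Z^{n'},\beta)$ are tight. If $(Z,Z',\beta)$ is a limit in law along a sequence with $n,n'\to\infty$, then $Z$ and $Z'$ are solutions in the filtration generated by $(Z,Z',\beta)$.
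\end{lemma}

\begin{proof}
The coefficients are uniformly bounded. This gives tightness, and it shows that, in the limit, $\beta$ is a Brownian motion and $M_t=Z_t-Z_0-t$ is a martingale in the joint filtration, with $\mathrm d\langle M\rangle_t\le4R^2\D t$.

If $g_n(\cdot,z)$ vanishes on $[s,t]$, then the constant $z$ solves the equation without drift on $[s,t]$. By the comparison theorem \cite[Theorem IX.3.7]{RY}, $Z^n$ is therefore nonnegative and satisfies (Z2) for $z\in K$ and for the first $n$ words. These properties of a path are preserved under locally uniform limits. Hence $Z\ge0$ and (Z2) holds.

For $z\in K$, the process $Z$ stays in $[z,\infty)$ once it gets there, so $L^{z-}(Z)=0$ by Tanaka's formula. Since $\Gamma\setminus K$ is null, the occupation times formula gives
\begin{equation}\label{eq:onGamma}
\ind{Z_t\in\Gamma}\D M_t=0 .
\end{equation}

Let $\mathcal O$ be the complement in $[0,\infty)^2$ of the closure of $\{(t,z):z\in\bigcup_nK_t^n\}$. This set contains every $(t,z)$ with $z\notin\Gamma$. It also contains every $(t,z)$ with $t\notin T_w$ and $z\in C_w$. Indeed, $C_w$ is then relatively open in $\Gamma$, and $b_{w'}\in C_w$ implies $T_{w'}\subset T_w$.

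For $\phi\in C_c(\mathcal O)$, we have $\phi g_n=2\sqrt z\,\phi$ for large $n$. When continuous martingales with uniformly bounded brackets converge in law jointly with continuous adapted integrands, the stochastic integrals converge jointly with them \cite[Theorem 2.2]{KP}. Hence $\phi(t,Z_t)\D M_t=2\sqrt{Z_t}\,\phi(t,Z_t)\D\beta_t$. Letting $\phi\uparrow\one_{\mathcal O}$, we see that $\mathrm dM_t=2\sqrt{Z_t}\D\beta_t$ on $\{(t,Z_t)\in\mathcal O\}$. Together with \eqref{eq:onGamma}, this gives (Z1). It also gives (Z3), since both identities apply on $\{t\notin T_w,\,Z_t\in C_w\}$. The same argument applies to $Z'$.
\end{proof}

\subsection{Pathwise uniqueness}

The next lemma is the main step in the strong case. If two solutions separate, then every level of the tree holds them apart for a time proportional to the local time of their difference. There are infinitely many levels, and so this local time must vanish. The windows serve to stop the process from sticking at the right endpoints of the sets $C_w$, where this argument gives no information.

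\begin{lemma}\label{lem:unique}
In the strong case, any two solutions $Z,Z'$ with the same filtration and the same Brownian motion are indistinguishable.
\end{lemma}

\begin{proof}
Let $L$ be the local time at zero of the martingale $\Delta:=Z-Z'$. Fix $t_*>0$ and define
\[
m(A):=\EE\int_0^{t_*}\one_A(Z_t)\D L_t .
\]
The total mass of $m$ is $\EE|\Delta_{t_*}|$, so it is enough to prove that $m=0$.

On a time interval in which $Z>0$ and $Z_t\notin\Gamma$ for almost every $t$, the process $\sqrt Z$ has the same increments as $\beta$. Suppose that $Z_t=Z_t'$, and that either $Z_t\notin\Gamma$, or $Z_t\in C_w$ and $t\notin T_w$. By (Z3), the preceding observation applies to both solutions near $t$, so $\Delta$ vanishes near $t$. Therefore $m$ is carried by $\Gamma$, and only times in $T_w$ contribute to $m(I_w)$.

\step{Step 1: the measure $m$ is carried by the Cantor sets.} The process $Z$ lies in $[b,b^+)$ during a single time interval, whose expected length is at most $b^+-b$ by optional stopping. The oscillation of $\int\one_{[b,b^+)}(Z)\D M$ over $[0,\infty)$ therefore has mean at most $2(b^+-b)$. By (Z1), $M$ is the sum of these martingales over all the gaps. The same is true for $Z'$.

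Let $z_1<z_2$ belong to $K\cup\{\infty\}$. The times in $[0,t_*]$ at which both solutions lie in $[z_1,z_2)$ form an interval, whose endpoints $\zeta_1\le\zeta_2$ we may take to be stopping times. Thus
\[
m([z_1,z_2))=2\,\EE\big[\Delta_{\zeta_2}^+-\Delta^+_{\zeta_1}\big]\le2\,\EE|\Delta_{\zeta_2}-\Delta_{\zeta_1}|\le8\sum_{(b,b^+)\subset[z_1,z_2)}(b^+-b).
\]
Removing finitely many of the intervals $[b,b^+)$ from $[0,\infty)$ leaves a finite union of intervals of the form $[z_1,z_2)$. The mass of this union is at most eight times the total length of the remaining gaps, which can be made arbitrarily small. Hence $m$ is carried by the union of the sets $\Gamma\cap[b,b^+)$, which are the Cantor sets.

From now on we fix one gap, and we consider only words with $|w|\ge t_*$. For these words, $T_w\cap[0,t_*]$ has at most $N_w$ components.

\step{Step 2: the sum $\sum_wm(I_{w0})$ is finite.} The sets
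\[
Q_w:=(I_w\times I_w)\setminus\big((I_{w0}\times I_{w0})\cup(I_{w1}\times I_{w1})\big)
\]
are pairwise disjoint. Fix $w$, write $\delta=\delta_w$ and $h=h_w$, and let $[t_1,t_2]$ be a component of $T_w\cap[0,t_*]$. Set
\[
\kappa:=\EE\int_{t_1}^{t_2}\one_{Q_w}(Z_t,Z'_t)\D t,\qquad\psi(z):=\Big(1-\frac{z-b_w}h\Big)^+ .
\]
On $\{\Delta>0\}$, (Z1) gives $\mathrm d\langle\Delta,Z'\rangle\le4(\sqrt Z-\sqrt{Z'})\sqrt{Z'}\D t\le2\Delta\D t$. The function $\psi$ is convex, with slope in $[-1/h,0]$. By Tanaka's formula and the product rule,
\begin{equation}\label{eq:sub}
\Delta_t^+\psi(Z_t')-\frac12\int_0^t\psi(Z'_u)\D L_u+\frac3h\int_0^t\Delta_u^+\D u\quad\text{is a submartingale.}
\end{equation}
Define $\xi_0:=t_1$ and, for $n\ge1$,
\begin{align*}
\zeta_n&:=\inf\{t\ge\xi_{n-1}:Z_t=Z_t'\in I_{w0}\}\wedge t_2,\\
\xi_n&:=\inf\{t\ge\zeta_n:Z_t=b_w+\delta\}\wedge t_2,
\end{align*}
and let $A_n:=\{\xi_n<t_2,\ Z'_{\xi_n}\le b_w+h\}$.

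If $\zeta_n<t_2$, then both solutions stay in $[b_w,\infty)$ on $[\zeta_n,t_2]$. On $[\zeta_n,\xi_n]$ we then have $\Delta^+\le\delta$, and also $\Delta^+\le\delta\one_{Q_w}(Z,Z')+\eta_{w0}$. The process $\Delta^+\psi(Z')$ vanishes at $\zeta_n$. At $\xi_n$ it is at most $\delta$, and it vanishes unless $A_n$ occurs or $\xi_n=t_2$. By \eqref{eq:eta}, $\psi\ge\frac12$ on $I_{w0}$ and $\eta_{w0}\le4^{-|w|}\delta$. Applying \eqref{eq:sub} on each $[\zeta_n,\xi_n]$ and summing over $n$ gives
\begin{equation}\label{eq:count}
\frac14\,\EE\int_{t_1}^{t_2}\one_{I_{w0}}(Z)\D L\le\delta\sum_n\PP(A_n)+\delta+96\kappa+96\cdot4^{-|w|}(t_2-t_1).
\end{equation}

Let $\xi_n':=(\xi_n+h)\wedge t_2$, and let $A_n'$ be the event that $A_n$ occurs and
\[
Z'<b_w+\delta/2<Z<b_w+8\delta\quad\text{throughout }[\xi_n,\xi_n'].
\]
We claim that $\PP(A'_n)\ge\frac12\PP(A_n)$. Condition on $\F_{\xi_n}$ and work on $A_n$. By \eqref{eq:max}, the first inequality fails with probability at most $2h/(\delta/2)=1/8$, and the third fails with probability at most $(\delta+h)/(8\delta)\le1/4$.

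For the second inequality, consider $Y:=(b_w+\delta-Z)^+$, which vanishes at $\xi_n$. Between the windows of $w$, the point $b_{w1}=b_w+\delta$ is a barrier. There $Y$ has drift $-1$ until it is absorbed at zero, and so it is a supermartingale. During a window, $Y$ increases by at most the modulus of the increment of $M$, whose conditional mean is at most $2R\sqrt{l_w}=\delta/32$. At most two windows meet $[\xi_n,\xi_n']$. Hence $Y$ has conditional mean at most $\delta/16$ at every stopping time in $[\xi_n,\xi'_n]$, and it reaches $\delta/2$ with probability at most $1/8$. This proves the claim.

On $A'_n$, the pair $(Z,Z')$ lies in $Q_w$ throughout $[\xi_n,\xi_n']$, and $\zeta_{n+1}\ge\xi_n'$. These intervals therefore do not overlap, and all but at most one of them have length $h$. Thus $h\sum_n\PP(A_n')\le\kappa+h$, and so $\delta\sum_n\PP(A_n)\le64\kappa+2\delta$. We substitute this into \eqref{eq:count}, sum over the components, and use \eqref{eq:delta}, to obtain
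\[
m(I_{w0})\le640\,\EE\int_0^{t_*}\one_{Q_w}(Z_t,Z_t')\D t+(12+384t_*)4^{-|w|}.
\]
The right-hand side is summable over $w$, since the sets $Q_w$ are disjoint and there are $2^n$ words of length $n$.

By the Borel--Cantelli lemma, $m$ gives no mass to the set of points of $C$ whose binary address contains infinitely many zeros. Only countably many points remain. Fix one such point $y$, with address $w'111\cdots$. It remains to show that $m(\{y\})=0$. In the next two steps, $w$ runs through the words $w'1^n$.

\step{Step 3: a solution spends no time at $y$.} Write $\delta,h,l$ for $\delta_w,h_w,l_w$. Suppose that $[t,t+3h]\subset T_w$, and let $t'\in[t,t+h)$ be a multiple of $h$. Given $Z_t=y$, we have $Z_t\le b_w+2\delta$. By \eqref{eq:max}, $Z_{t'}\in[b_w,b_w+6\delta)$ with conditional probability at least $\frac12$.

During the window $(t',t'+l)$, (Z3) shows that $\sqrt Z$ has the same increments as $\beta$ for as long as $Z\in I_w\setminus I_{w0}$. Consider the event that $\beta_{t'+\cdot}-\beta_{t'}$ hits $-3\delta/\sqrt{b_\varnothing}$ before time $l$ and before hitting $\delta/R$. This event is independent of $\F_{t'}$, and by Brownian scaling its probability $\vartheta>0$ does not depend on $w$. A rise in $\sqrt Z$ of less than $\delta/R$ raises $Z$ by less than $2\delta$, and a fall of $3\delta/\sqrt{b_\varnothing}$ within $I_w$ would lower $Z$ by at least $6\delta$. So, on this event, a solution with $Z_{t'}\in[b_w,b_w+6\delta)$ visits $I_{w0}$ during $[t',t'+l]$. By \eqref{eq:max} again, it then remains in $[b_w,b_{w1})$ for a time $h$ with conditional probability at least $\frac12$. Hence
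\[
\frac{\vartheta h}4\,\PP(Z_t=y)\le\int_t^{t+3h}\PP(b_w\le Z_u<b_{w1})\D u .
\]
The other times in $T_w\cap[0,t_*]$ have measure at most $3hN_w$, and times outside $T_w$ are covered by (Z3). Therefore
\[
\int_0^{t_*}\PP(Z_t=y)\D t\le3h_wN_w+\frac{12}\vartheta\int_0^{t_*+1}\PP(b_w\le Z_u<b_{w1})\D u .
\]
The intervals $[b_w,b_{w1})$, for $w=w'1^n$, are disjoint. Using also \eqref{eq:delta}, the right-hand side tends to $0$ as $n\to\infty$.

\step{Step 4: we have $m(\{y\})=0$.} The process $\underline Z:=Z\wedge Z'=Z-\Delta^+$ is the sum of a martingale and $t-\frac12L_t$. Let $\chi$ be a concave nondecreasing $C^2$ function that equals $z-b_w$ for $z\le b_w+\eta_w$ and is constant for $z\ge b_w+2\eta_w$. In each component of $T_w\cap[0,t_*]$, apply It\^o's formula to $\chi(\underline Z)$ from the first time at which $Z=Z'=y$ to the end of the component. We have $\underline Z\ge b_w$ in this period, so the increment of $\chi(\underline Z)$ is at least $-\eta_w$. Summing over the components gives
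\[
\tfrac12m(\{y\})\le N_w\eta_w+\int_0^{t_*}\PP\big(|\underline Z_t-y|\le2\eta_w\big)\D t .
\]
As $n\to\infty$, the right-hand side tends to $0$, by \eqref{eq:eta} and by Step 3 applied to $Z$ and $Z'$. Hence $m=0$.
\end{proof}

\subsection{Construction of the control}\label{sec:lift}

We now return to the original radii, keeping $K$ and $\Gamma$ as sets of squared radii. To start the angle from the origin, we adapt the coupling argument of \'Emery and Schachermayer \cite{ES}, whose result is used for tangential motion in \cite{CR2}.

\begin{proof}[Proof of Proposition \ref{prop:realise}]
Suppose first that no gap has left endpoint $0$.

\step{Step 1: the radius.} In the weak case, take a solution $Z$ from Lemma \ref{lem:existence}, and enlarge the space so that $\beta=B^1$ is the first coordinate of a $d$-dimensional Brownian motion. In the strong case, take $\beta=B^1$ from the start. By Lemmas \ref{lem:existence} and \ref{lem:unique}, every limit law of $(Z^n,Z^{n'})$ is carried by the diagonal. Hence $(Z^n)$ is Cauchy in probability, and its limit $Z$ is a solution adapted to $\beta$.

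In either case, $K$ contains arbitrarily small positive numbers and $Z$ leaves $0$ immediately. By (Z2), $Z_t>0$ for all $t>0$.

\step{Step 2: the angle.} Let $k_t:=\one_\Gamma(Z_t)$. We seek a progressively measurable process $\epsilon$ with values in $\{-1,1\}$, and an adapted process $\theta$ with values in $\RR/2\pi\mathbb Z$, such that
\begin{equation}\label{eq:angle}
\mathrm d\theta_t=\epsilon_tk_tZ_t^{-1/2}\D B^2_t,\qquad t>0 .
\end{equation}
Let $\Lambda(s,t):=\int_s^tk_uZ_u^{-1}\D u$. The event $A$ that $\Lambda(0,t)=\infty$ for all $t>0$ belongs to $\F_0$, and it is null if $x\ne0$. Off $A$, we take $\epsilon=1$ and $\theta_0=0$.

On $A$, choose deterministic times $t_n\downarrow0$ with $\PP(A,\,\Lambda(t_n,t_{n-1})<2^n)\le2^{-n}$. We define solutions $(\theta^n,\epsilon^n)$ of \eqref{eq:angle} on $[t_n,\infty)$, with $\theta^n_{t_n}=0$, as follows. Let $\epsilon^1=1$. Let $\epsilon^{n+1}=1$ before $t_n$, let $\epsilon^{n+1}=-\epsilon^n$ from $t_n$ until $\theta^{n+1}$ meets $\theta^n$, and let $\epsilon^{n+1}=\epsilon^n$ afterwards. From $t_n$ until they meet, the difference of the angles is a martingale in an interval of length $2\pi$, with bracket $4\Lambda(t_n,\cdot)$. This bracket has expected total at most $\pi^2$. So the probability that $A$ occurs and the angles have not met by time $t_{n-1}$ is at most $(1+\pi^2)2^{-n}$. By the Borel--Cantelli lemma, for each $t>0$, the restriction of $(\theta^n,\epsilon^n)$ to $[t,\infty)$ is eventually independent of $n$. The limit is adapted and solves \eqref{eq:angle}.

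\step{Step 3: the martingale.} Identify a plane through $0$ and $x$ with $\mathbb C$, so that $x=|x|$, and set $X:=\sqrt Ze^{i\theta}$. It\^o's formula gives
\[
\mathrm dX_t=e^{i\theta_t}\big\{(1-k_t)\D B_t^1+i\epsilon_tk_t\D B_t^2\big\}
\]
for $t>0$, and the integrated equation extends to $t=0$ by continuity. This defines a switching $\bullet$-control, with $a_t=1-k_t$ for $t>0$.

If $(0,b^+)$ is a gap, we first run a one-dimensional Brownian motion on a line through $0$ and $x$, until the radius is at least $b^+$. Unless $b^+=R$, we then apply the construction above to the other gaps, from the point reached and with the shifted Brownian motion. By (Z2), the radius does not return below $b^+$.

\step{Step 4: the profile.} By (Z2) and Proposition \ref{prop:profile}, $\gamma(r)\ge u$ whenever $u<r$ and $u$ lies in no gap. Almost every $r$ outside the gaps is a limit of such points $u$, and so $\gamma(r)=r$.

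For $r$ in a gap $(b,b^+)$, we get $b\le\gamma(r)<b^+$. Tangential motion at a radius in $[b,b^+)$ takes place only at radii that belong to $E_b$. By \eqref{eq:mu}, for almost every such $r$, either $\gamma(r)\in E_b$ or $\gamma(r)=0$. In the latter case, $\gamma(r)=b\in E_b$ as well.
\end{proof}

\section{Explicit solution for Borel costs}\label{sec:solution}

\subsection{The value functions}

\begin{defn}\label{def:p}
A subset of $[0,R)$ is \emph{$W$-negligible} if it is empty, and \emph{$S$-negligible} if it is countable and does not contain $0$. For $r\in(0,R)$, define
\begin{align*}
q^\bullet(r)&:=\inf\big\{\lambda\in\RR:\{s\in[0,r):c(s,r)\le\lambda\}\text{ is not $\bullet$-negligible}\big\},\\
p^\bullet(r)&:=\min\{q^\bullet(r),\,c(r,r)\},
\end{align*}
where $\inf\varnothing=\infty$. Write $\bar p^\bullet$ for the function $p^\bullet$ associated to the costs $(f_0^+,f_1^+)$.
\end{defn}

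Countable unions of negligible sets are negligible, and so $p^W$ and $p^S$ are the integrands in \eqref{eq:intro}. We will see below that they are Borel. For the existence of optimal controls we use the following condition, which holds whenever the costs are bounded below.

\begin{ass}\label{ass:neg}
The nondecreasing function $\omega(r):=\sup_{s\le r}sf_0^-(s)+\int_0^rf_1^-(u)\D u$ is integrable on $(0,R)$.
\end{ass}

\begin{thm}\label{thm:value}
Let $d\ge2$, let $f_0,f_1:[0,R)\to[-\infty,\infty]$ be Borel, and let $x\in D$ and $\bullet\in\{W,S\}$. Then $v^\bullet(x)<\infty$ if and only if $\int_{|x|}^R\bar p^\bullet(r)\D r<\infty$, and in this case
\begin{equation}\label{eq:value}
v^\bullet(x)=2\int_{|x|}^Rp^\bullet(r)\D r .
\end{equation}
Under Assumption \ref{ass:neg}, \eqref{eq:value} also holds when $v^\bullet(x)=\infty$. In all cases, the value is unchanged if only switching controls are allowed.
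\end{thm}

\begin{thm}\label{thm:existence}
Suppose that Assumption \ref{ass:neg} holds and that $v^\bullet(x)<\infty$. Let
\[
\mathcal M^\bullet(r):=\{s\in[0,r]:c(s,r)=p^\bullet(r)\}.
\]
Then a $\bullet$-control is optimal if and only if its profile satisfies $\gamma(r)\in\mathcal M^\bullet(r)$ for almost every $r\in(|x|,R)$. Such a control exists if and only if, for almost every $r\in(|x|,R)$,
\begin{enumerate}
\item[(W)] $\mathcal M^W(r)$ is nonempty, in the case $\bullet=W$;
\item[(S)] $\mathcal M^S(r)$ contains $0$, contains $r$, or is uncountable, in the case $\bullet=S$.
\end{enumerate}
When it exists, it can be chosen to be a switching control.
\end{thm}

\begin{remark}
Applying Theorem \ref{thm:value} to $(-f_0^-,-f_1^-)$ shows that Assumption \ref{ass:neg} holds exactly when $J_-$ is bounded over weak controls. Its role is to exclude cancellation between infinite positive and negative costs.
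\end{remark}

\begin{ex}\label{ex:gap}
Fix $\rho\in(0,R)$ and let $f_0=f_1=-\one_{\{\rho\}}$. This cost is bounded and lower semicontinuous. We have $p^W=-\rho\one_{[\rho,R)}$, while $p^S=0$ almost everywhere. Hence, for every $x\in D$,
\[
v^W(x)=-2\rho\,(R-\rho\vee|x|)<0=v^S(x).
\]
Now replace $\{\rho\}$ by any Cantor set $A\subset(0,R)$ of Lebesgue measure zero. For $r\notin A$, both $p^W(r)$ and $p^S(r)$ equal $-\max(\{0\}\cup(A\cap[0,r]))$. In this case $v^S=v^W<0$.
\end{ex}

\subsection{Proof of optimality}

We fix $\bullet$ and drop it from the notation. Suppose for now that Assumption \ref{ass:neg} holds. Then $c_-(s,r)\le\omega(r)$, and \eqref{eq:cost} becomes
\begin{equation}\label{eq:J}
J(\sigma)=2\int_{|x|}^Rc(\gamma(r),r)\D r .
\end{equation}
For $s\le u\le r$, we have $c(s,r)=c(s,u)+\int_u^rf_1$. A subset of $[0,r)$ is non-negligible if and only if its intersection with $[0,u)$ is non-negligible for some rational $u<r$. Therefore
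\begin{equation}\label{eq:bellman}
q(r)=\inf_{u\in\mathbb Q\cap(0,r)}\Big\{q(u)+\int_u^rf_1\Big\}.
\end{equation}
In particular, $q$ and $p$ are Borel. Moreover, the set
\[
\mathcal N:=\{s\in[0,R):c(s,r)<q(r)\text{ for some }r\in(s,R)\}
\]
is negligible. Indeed, if $c(s,r)<q(r)$ and $u\in(s,r)$ is rational, then $\int_u^rf_1$ is finite, and \eqref{eq:bellman} gives $c(s,u)<q(u)$. For each $u$, the set of $s<u$ with this property is negligible.

We refer to (W) or (S) as the \emph{attainment condition at $r$}. It is equivalent to saying that the set $\{s\in[0,r]:c(s,r)\le p(r)\}$ contains $r$ or is non-negligible.

\begin{lemma}\label{lem:lower}
Under Assumption \ref{ass:neg}, the profile of every $\bullet$-control satisfies $c(\gamma(r),r)\ge p(r)$ for almost every $r\in(|x|,R)$. If $c(\gamma(r),r)=p(r)<\infty$ almost everywhere, then the attainment condition holds almost everywhere.
\end{lemma}

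\begin{proof}
Both statements are immediate in the weak case. In the strong case, Corollary \ref{cor:nostick} gives $\gamma(r)\notin\mathcal N$ for almost every $r$, and this proves the inequality.

For the second statement, let $\mathcal R$ be the set of full measure on which $c(\gamma(r),r)=p(r)<\infty$ and $\gamma(r)\notin\mathcal N$. Fix $r\in\mathcal R$. There is nothing to prove if $\gamma(r)=r$. Otherwise, for $u\in\mathcal R\cap(\gamma(r),r)$, we have
\[
c(\gamma(u),u)=p(u)\le q(u)\le c(\gamma(r),u).
\]
Adding $\int_u^rf_1$ gives $c(\gamma(u),r)\le p(r)$. These points $u$ form a set of positive measure. By Corollary \ref{cor:nostick}, the corresponding values $\gamma(u)$ form a non-negligible set.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that Assumption \ref{ass:neg} holds and that $\int_{|x|}^Rp<\infty$. Let $\varepsilon\ge0$. If $\varepsilon=0$, suppose also that the attainment condition holds almost everywhere in $(|x|,R)$. Then there is a switching $\bullet$-control with $c(\gamma(r),r)\le p(r)+\varepsilon$ for almost every $r\in(|x|,R)$.
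\end{lemma}

\begin{proof}
We choose gaps to which we can apply Proposition \ref{prop:realise}.

\step{Step 1: reduction to a running infimum.} Let $\Omega$ be the open set of points of $(0,R)$ near which $f_1$ is integrable. If $r\notin\Omega$ and $q(r)<\infty$, then $r$ is the right endpoint of a component of $\Omega$. Hence $p(r)=c(r,r)$ for all but countably many $r\notin\Omega$, and we place no gaps outside $\Omega$.

Fix a component $(\alpha,\alpha')$ of $\Omega$ and a primitive $F$ of $f_1$ on it. There is a Borel function $G:[\alpha,\alpha')\to(-\infty,\infty]$ such that $c(s,r)=F(r)+G(s)$ for $r\in(\alpha,\alpha')$ and $s\in[\alpha,r]$. For $s<\alpha$, we have $c(s,r)=\infty$. Thus $\underline G(r):=q(r)-F(r)$ is the infimum of $G$ over $[\alpha,r)$ modulo negligible sets, and $\underline G$ is nonincreasing.

If $r\notin\mathcal N$, then $G(r)\ge\underline G(r+)$. Hence
\begin{equation}\label{eq:pq}
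p=q=F+\underline G\quad\text{at all but countably many points of }(\alpha,\alpha').
\end{equation}
In particular, $\underline G$ is finite on $(\alpha\vee|x|,\alpha')$.

\step{Step 2: level intervals.} If $\varepsilon>0$, consider for each $j\in\mathbb Z$ the interior $(u,u')$ of the interval $\{j\varepsilon\le\underline G<(j+1)\varepsilon\}$, together with the set $E:=\{G<(j+1)\varepsilon\}$. If $\varepsilon=0$, consider for each $\lambda\in\RR$ the interior $(u,u')$ of $\{\underline G=\lambda\}$, together with $E:=\{G\le\lambda\}$. We keep only the nonempty intervals with $u'>|x|$. These are disjoint, and we claim that:
\begin{enumerate}
\item[(a)] $c(s,r)\le p(r)+\varepsilon$ for almost every $r\in(u,u')$ and all $s\in E\cap[\alpha,r]$;
\item[(b)] $E\cap[u,r)$ is non-negligible for every $r\in(u\vee|x|,u')$;
\item[(c)] $p(r)=c(r,r)$ for almost every $r\in(\alpha\vee|x|,\alpha')$ outside these intervals.
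\end{enumerate}
Claim (a) follows from \eqref{eq:pq}.

For (b), note that $E\cap[\alpha,r')$ is negligible for every $r'<u$, by the definition of $\underline G(r')$. So $E\cap[\alpha,u)$ is negligible, and it suffices to show that $E\cap[\alpha,r)$ is not. If $\varepsilon>0$, this holds because $\underline G(r)<(j+1)\varepsilon$. If $\varepsilon=0$, use the attainment condition and \eqref{eq:pq} at almost every $r'\in(u\vee|x|,r)$. Either $E\cap[\alpha,r']$ is non-negligible for some such $r'$, or almost every such $r'$ belongs to $E$. Both alternatives give the claim.

For $\varepsilon>0$, the set in (c) is countable. For $\varepsilon=0$, suppose that the attainment condition holds at $r$ and that $p(r)<c(r,r)$. Then $\{s\in[\alpha,r'):G(s)\le\underline G(r)\}$ is non-negligible for some $r'<r$, and so $\underline G$ is constant on $[r',r]$. Hence $r$ lies in the closure of one of the intervals. This proves (c).

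\step{Step 3: the gaps.} Fix one of the intervals $(u,u')$, with its set $E$. By (b), $E$ has a base in $[u,r)$ for every $r\in(u\vee|x|,u')$. If $E$ has a base $b_1\in[u,u\vee|x|]$, we take the single gap $(b_1,u')$. Otherwise, we choose bases $u'>b_1>b_2>\cdots$ that decrease to $u\vee|x|$, and we take the gaps $(b_1,u')$ and $(b_{n+1},b_n)$, $n\ge1$. To each of these gaps we attach the set $E$.

The gaps lie in $(u,u')$, and they cover $(u\vee|x|,u')$ up to a countable set. We do this for every interval in every component of $\Omega$, and we apply Proposition \ref{prop:realise}. By (a), (c) and Step 1, the resulting control has the required profile.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:value} and \ref{thm:existence}]
Suppose that Assumption \ref{ass:neg} holds. By \eqref{eq:J} and Lemma \ref{lem:lower}, $v(x)\ge2\int_{|x|}^Rp$. When this integral is finite, Lemma \ref{lem:upper} with $\varepsilon\downarrow0$ gives switching controls whose costs approach it. This proves \eqref{eq:value}.

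If the value is finite, it follows that a control is optimal exactly when $c(\gamma(r),r)=p(r)$ almost everywhere. The attainment condition is then necessary by Lemma \ref{lem:lower}, and sufficient by Lemma \ref{lem:upper} with $\varepsilon=0$. This proves Theorem \ref{thm:existence}.

Now let $f_0,f_1$ be arbitrary. For $n\ge0$, let $J_n,c_n,p_n,v_n$ be the objects associated to the costs $f_i\vee(-n)$, which satisfy Assumption \ref{ass:neg}. Note that $p_0=\bar p$ and $J_0=J_+$. A control has $J<\infty$ if and only if $J_+<\infty$. Hence $v(x)<\infty$ if and only if $v_0(x)=2\int_{|x|}^R\bar p$ is finite.

By monotone convergence, $J_n\downarrow J$ and $c_n\downarrow c$. The first limit gives $v_n\downarrow v$, and the same holds for the infima over switching controls. The second gives $\{s:c(s,r)<\lambda\}=\bigcup_n\{s:c_n(s,r)<\lambda\}$, and so $p_n\downarrow p$. In particular, $p$ is Borel. When $\bar p$ is integrable on $(|x|,R)$, monotone convergence in $v_n(x)=2\int_{|x|}^Rp_n$ gives \eqref{eq:value}.
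\end{proof}

\section{Regular costs and smooth fit}\label{sec:regular}

We first give a condition for the two value functions to agree. It involves no bound on the growth of the costs, and no condition on $f_1$.

\begin{cor}\label{cor:usc}
If $\limsup_{s'\downarrow s}f_0(s')\le f_0(s)$ for every $s\in(0,R)$, then $p^S=p^W$ and $v^S=v^W$.
\end{cor}

\begin{proof}
If $0<s<r$ and $c(s,r)<\lambda$, then $c(s',r)<\lambda$ for all $s'$ in a right neighbourhood of $s$. Hence $p^S=p^W$. The same argument gives $\bar p^S=\bar p^W$, and we apply Theorem \ref{thm:value}.
\end{proof}

\begin{cor}\label{cor:continuous}
Suppose that Assumption \ref{ass:neg} holds, that $f_1$ is locally integrable on $(0,R)$ with primitive $F$, and that $f_0$ is finite and continuous on $(0,R)$ with $\liminf_{s\downarrow0}sf_0(s)\ge0$. Set $G(s):=sf_0(s)-F(s)$ and $G(0):=-F(0+)$. Then $v^S=v^W=v$, where
\[
v(x)=2\int_{|x|}^R\Big(F(r)+\min_{0\le s\le r}G(s)\Big)\D r .
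\]
Suppose moreover that $v(x)<\infty$ for a given $x\in D$. Then:
\begin{enumerate}
\item[(i)] $v$ is finite and continuously differentiable on $D\setminus\{0\}$, and on $D$ if the costs are bounded near $0$;
\item[(ii)] there is an optimal weak switching control started from $x$;
\item[(iii)] there is no optimal strong control started from $x$ if and only if, for some $r\in(|x|,R)$, the minimisers of $G$ on $[0,r]$ form a countable subset of $(0,r)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $c(s,r)=F(r)+G(s)$. The function $G$ is continuous on $(0,R)$ and lower semicontinuous at $0$, so its minimum on $[0,r]$ is attained. The formula and (ii) now follow from Corollary \ref{cor:usc} and Theorems \ref{thm:value} and \ref{thm:existence}.

The running minimum of $G$ is continuous on $(0,R)$, and hence so is $p$. If the costs are bounded near $0$, then $p(r)=O(r)$. This proves (i).

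The property in (iii) says that (S) fails at $r$. In that case $G(r)>\min_{[0,r]}G$, so the set of minimisers is the same for all nearby $r$. Thus (S) fails on a set of positive measure as soon as it fails at one point, and (iii) follows from Theorem \ref{thm:existence}.
\end{proof}

\begin{remark}
When $f_0=f_1=f$ is continuous and piecewise monotone, we have $\mathrm dG(s)=s\D f(s)$. The running minimum of $G$ therefore stops following $G$ at a point $s_i$ where $f$ begins to increase. It follows $G$ again from the first point $r_{i+1}$ at which $G$ falls below $G(s_i)$. These are the switching points of \cite[Section 4]{CR1}. Smooth fit at both kinds of point expresses the continuity of the running minimum of a continuous function.
\end{remark}

\begin{remark}
The optimal process of \cite{CR1} moves radially in the annulus $s_i<|y|<r_{i+1}\wedge R$, and it does not cross the inner sphere from outside. By Proposition \ref{prop:profile}, its profile equals $s_i$ on the corresponding interval. If $0<s_i<r_{i+1}\wedge R$ and $|x|<r_{i+1}$, the expected time that it spends on the inner sphere is therefore
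\[
2s_i\,(r_{i+1}\wedge R-s_i\vee|x|)>0 .
\]
By Corollary \ref{cor:nostick}, no strong control gives a process with this law. So the process is sticky and is not a strong solution, as conjectured in \cite[Section 4]{CR1}.
\end{remark}

\begin{ex}
Fix $\rho\in(0,R)$ and take the polynomial running cost $(|y|^2-\rho^2)^2$, so that $f_0(r)=f_1(r)=(r^2-\rho^2)^2$. Then $G'(s)=4s^2(s^2-\rho^2)$. For every $r>\rho$, the only minimiser of $G$ on $[0,r]$ is $\rho$. By Corollary \ref{cor:continuous}, the weak and strong values agree and the weak value is attained, but there is no optimal strong control from any starting point in any dimension $d\ge2$.
\end{ex}

\end{document}
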